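# The full phase diagram of a Riesz gas against a hard wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Riesz equilibrium measure in a quadratic trap in $\mathbb R^d$, constrained to a half-space, for all exponents $-2<s<d$. For every $s\le d-2$ we find the exact wall position at which the wall starts to carry mass, and the exact position at which it carries all the mass. For $s>d-2$ we show that the wall never carries any mass. We also determine the order of the confinement transition. The confinement threshold was previously known for $d-3<s\le d-2$.

## 1. Introduction

Let $d\ge1$, $-2<s<d$ and $\gamma>0$. Put $g(z)=|z|^{-s}/s$ for $s\ne0$ and $g(z)=-\log|z|$ for $s=0$. Let $\mu_a$ minimise
$$I(\mu)=\iint g(z-z')\,d\mu(z)\,d\mu(z')+\gamma\int|z|^2\,d\mu(z)$$
among probability measures on $\Sigma_a=\{z\in\mathbb R^d:z_d\ge a\}$. The *wall* is $L_a=\{z_d=a\}$. We write
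$$E(a)=I(\mu_a),\qquad M(a)=\mu_a(L_a),\qquad \mu_a^\circ=\mu_a|_{\{z_d>a\}}.$$

### Known results

Without a wall, the minimiser $\sigma_k$ in $\mathbb R^k$ is known for all $-2<s<k$. This is due to Caffarelli–Vázquez, Carrillo–Shu and Frank–Matzke; see [FM, Theorems 1 and 2] and [CMSVW, Theorem 1.2]. Its support has radius $R_k=(\gamma_k/\gamma)^{1/(s+2)}$, and there are two cases.

- If $s>k-4$, then $\sigma_k$ has density proportional to $(R_k^2-|x|^2)^{(s+2-k)/2}$ on $\{|x|<R_k\}$, and
$$\gamma_k=\frac{\Gamma(\frac{k-s}2)\Gamma(\frac s2+2)}{\Gamma(\frac k2+1)}.$$
- If $s\le k-4$, then $\sigma_k$ is uniform on the sphere $\{|x|=R_k\}$, and
$$\gamma_k=\frac{\Gamma(\frac k2)\Gamma(k-s-1)}{2\,\Gamma(\frac{k-s}2)\Gamma(k-1-\frac s2)}.$$

For $k=0$ we let $\sigma_0$ be a point mass, and $R_0$ serves only as a unit of length.

With a wall, the best previous results are the following.

- Byun, Lee and Yoo [BLY] treat $d-3<s<d$. They prove $M(a)<1$ for all $a$ when $s>d-2$. For $d-3<s\le d-2$ they find an explicit $a_c$ such that $M(a)=1$ exactly when $a\ge a_c$. They leave $s\le d-3$ open.
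- Frank, Ivanisvili and Torres-Latorre [FIT] had settled the Coulomb case $s=d-2$, following [ASZ, DKMSS, BFMS]. In that case they also prove $0<M(a)<1$ for $-R_d<a<a_c$.
- For $d=1$, density profiles were computed in the physics paper [KKKMMS].

### New results

For $s\le d-2$ put
$$n=d-1,\qquad p=1+\frac s2,\qquad \beta=\frac{d-3-s}{2}=\frac n2-p,\qquad R=R_{d-1}.$$
Let $\mathrm B$ be the beta function and $\psi=\Gamma'/\Gamma$. Define
$$
f(\tau)=\begin{cases}
\displaystyle\frac1{\mathrm B(\beta+1,p)}\int_0^\infty\frac{\min(u,\tau^2)\,u^{\beta-1}}{(1+u)^{n/2}}\,du-\tau^2,& d-5<s\le d-2,\\[3mm]
\displaystyle 1+\frac4s-\frac{2}{s\gamma_n}(1+\tau^2)^{-s/2}-\tau^2,& s\le d-5,\ s\neq0,\\[3mm]
1-2\psi(n-1)+2\psi(\tfrac n2)+2\log(1+\tau^2)-\tau^2,& s=0,\ d\ge5,
\end{cases}
$$
and
$$a_c=\frac R2\,\sup_{\tau>0}\frac{f(\tau)}\tau.\tag{1.1}$$

**Theorem 1 (complete confinement).** *Let $-2<s\le d-2$. Then $0<a_c<\infty$, and $M(a)=1$ if and only if $a\ge a_c$. In that case $\mu_a=\sigma_{d-1}\otimes\delta_a$. If $s<d-2$, the supremum in (1.1) is attained at the unique critical point $\tau_*$ of $f(\tau)/\tau$.*

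**Theorem 2 (mass on the wall).**

1. *If $d-2<s<d$, then $M(a)=0$ for every $a$.*
2. *If $-2<s\le d-2$, then $M(a)>0$ if and only if $a>-R_d$.*
3. *If $-2<s<d-2$ and $a>0$, the support of $\mu_a$ does not meet the slab $\{a<z_d<\frac{d}{s+2}\,a\}$.*

Together these give the following phase diagram.

| | $M(a)=0$ | $0<M(a)<1$ | $M(a)=1$ |
|---|---|---|---|
| $d-2<s<d$ | all $a$ | never | never |
| $-2<s\le d-2$ | $a\le -R_d$ | $-R_d<a<a_c$ | $a\ge a_c$ |

For $a\ge a_c$ we have $E(a)=E(a_c)+\gamma(a^2-a_c^2)$. The singular part of the energy at $a=a_c-\varepsilon$ is therefore
$$D(\varepsilon)=E(a_c)+\gamma(a^2-a_c^2)-E(a).$$
Below, $\asymp$ means that the ratio of the two sides lies between two positive constants.

**Theorem 3 (order of the transition).** *Let $a=a_c-\varepsilon$ with $\varepsilon\downarrow0$.*

1. *If $-2<s<d-2$, then*
$$1-M(a)\asymp\varepsilon\chi(\varepsilon),\qquad D(\varepsilon)\asymp\varepsilon^2\chi(\varepsilon),\qquad 
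\chi(\varepsilon)=\begin{cases}1,&s<0,\\ 1/|\log\varepsilon|,&s=0,\\ \varepsilon^{s/2},&s>0.\end{cases}$$
*The mass that leaves the wall appears near the single point $z_*=(0,a+R\tau_*)$, in the sense that $\int|z-z_*|^2d\mu_a^\circ\le C\varepsilon\,(1-M(a))$.*
2. *If $s=d-2$, then*
$$D(\varepsilon)\sim\frac{2\gamma^2}{d\,|\mathbb S^{d-1}|\,\Gamma(\frac{d+7}2)}\Big(\frac{2\pi R^2}{a_c}\Big)^{\frac{d-1}2}\varepsilon^{\frac{d+5}2}.$$

Theorem 1 is new for $-2<s\le d-3$, which includes the log gas in every dimension $d\ge3$. Theorem 2(1) strengthens the conclusion $M<1$ of [BLY] to $M=0$. Theorem 2(2) extends the Coulomb result of [FIT] to all $s\le d-2$. To my knowledge, Theorem 2(3) is new for $d\ge2$, and Theorem 3 is new apart from the explicit case $d=1$, $s=-1$.

For $d=1$ and $s<-1$, a jump of $M$ at the transition was reported in [KKKMMS]. Theorem 3 shows that the minimiser has no such jump.

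The proofs in [BLY] and [FIT] rest on the effective potential being nondecreasing in the distance from the symmetry axis. In [BLY] this follows from the monotonicity of the density of $\sigma_{d-1}$, which is lost for $s<d-3$. For $s<d-5$ the effective potential itself is not monotone. We show instead that it has no local minimum off the axis in the open half-space (Lemma 4.1).

## 2. Preliminaries

Write $U^\mu=g*\mu$, and let $B_r(z)$ be the closed ball. We use the following standard facts; see [La], [BHS, Chapter 4] and the summary in [CMSVW, §1.1].

**Energy norm.** If $\rho$ is a difference of compactly supported finite-energy measures of equal mass, then
$$\|\rho\|^2:=\iint g\,d\rho\,d\rho=c_{d,s}\int|\hat\rho(\xi)|^2|\xi|^{s-d}d\xi,\qquad c_{d,s}>0.\tag{2.1}$$

**Frostman conditions.** The minimiser $\mu_a$ exists, is unique and has compact support. For a suitable constant $c$, the function $\Phi=2U^{\mu_a}+\gamma|z|^2-c$ satisfies
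$$\Phi\ge0\ \text{ on }\Sigma_a,\qquad \Phi=0\ \text{ on }\operatorname{supp}\mu_a.\tag{2.2}$$

These conditions are usually stated as $\Phi\ge0$ quasi-everywhere and $\Phi\le0$ on the support. The pointwise form follows by averaging. For $y$ in a bounded set and $r<1$, the mean of $|g(\cdot-y)|$ over $B_r(z)$ is at most $C(1+|g(z-y)|)$. By dominated convergence, $U^\mu(z)$, when finite, is the limit of its means over $B_r(z)\cap\Sigma_a$, and also of its means over $B_r(z)$.

Conversely, let $\mu,\mu'$ be compactly supported probability measures of finite energy. If $\Phi=2U^\mu+\gamma|z|^2-c$ vanishes on $\operatorname{supp}\mu$, then
$$I(\mu')-I(\mu)=\|\mu'-\mu\|^2+\int\Phi\,d\mu'.\tag{2.3}$$
Hence (2.2) characterises $\mu_a$. The same statements hold without a wall.

**Normalisation.** In Sections 3, 4 and 7 we have $s\le d-2$, so $\beta\ge-\frac12$. There we dilate so that $R=1$, that is, $\gamma=\gamma_n$. All the assertions are covariant under dilation. We use coordinates $(x,t)\in\mathbb R^n\times\mathbb R$, where $t=z_d-a$ is the height above the wall. We put $X=|x|^2$, $T=t^2$ and $\nu=\sigma_n\otimes\delta_{t=0}$. When $d=1$, only $X=0$ occurs.

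## 3. The potential of the wall measure

Write $2U^\nu(x,t)=\mathcal U(X,T)$, and set
$$q=\max(1,\beta),\qquad w(u)=\frac{u^\beta(1+u)^{-n/2}}{\mathrm B(p,q)},\qquad Q(u)=1-\frac X{1+u}-\frac Tu.$$
For $T>0$, the function $Q$ is increasing on $(0,\infty)$ and has a unique zero $\lambda$ there. The two formulas for $\gamma_n$ can be written together as
$$\gamma=\frac{\mathrm B(\beta+q,p)}{\mathrm B(p,q)}=\int_0^\infty\Big(\frac u{1+u}\Big)^{q-1}\frac{w(u)}{1+u}\,du.\tag{3.1}$$

The next lemma is an analogue of the classical formulas of Ferrers and Dyson for Newtonian potentials of ellipsoids. It covers the ball and the sphere at once.

**Lemma 3.1.** *For $T>0$,*
$$-\mathcal U_T=\int_\lambda^\infty Q^{q-1}\frac{w}{u}\,du,\qquad -\mathcal U_X=\int_\lambda^\infty Q^{q-1}\frac{w}{1+u}\,du.\tag{3.2}$$

*Proof.* Let $Y$ have law $\sigma_n$. Then
$$-\mathcal U_T=\mathbb E\,(|x-Y|^2+T)^{-p},\qquad -x\,\mathcal U_X=\mathbb E\,(x-Y)(|x-Y|^2+T)^{-p}.$$
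If $\beta<1$, then $|Y|^2$ has the $\mathrm{Beta}(\frac n2,1-\beta)$ law, whose parameters sum to $p+q$. If $\beta\ge1$, then $|Y|=1$ and $p+q=\frac n2$. Let $\ell$ be an independent gamma variable with shape $p+q$ and rate $\zeta$. In both cases $\sqrt\ell\,Y$ has density $(\zeta/\pi)^{n/2}e^{-\zeta|y|^2}$.

Insert $r^{-p}=\Gamma(p)^{-1}\int_0^\infty v^{p-1}e^{-vr}dv$, evaluate the Gaussian integral, and substitute $v=\zeta/u$. With $S=1-Q$ this gives
$$
\begin{aligned}
\int_0^\infty e^{-\zeta\ell}\ell^{p+q-1}\,\mathbb E_Y(|x-\sqrt\ell\,Y|^2+T)^{-p}\,d\ell
&=\Gamma(q)\zeta^{-q}\int_0^\infty e^{-\zeta S(u)}\frac wu\,du\\
&=\int_0^\infty e^{-\zeta\ell}\int_{\{S<\ell\}}(\ell-S)^{q-1}\frac wu\,du\,d\ell .
\end{aligned}
$$
The two functions of $\ell$ being transformed are continuous, so they are equal. Taking $\ell=1$ gives the first formula.

For the second formula, the factor $x-y$ multiplies the Gaussian integral by $x\,\zeta/(v+\zeta)=x\,u/(1+u)$. The rest is unchanged. ∎

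Since $Q$ decreases in $X$, we have $0\le-\mathcal U_T(X,T)\le A(T):=-\mathcal U_T(0,T)$. Explicitly,
$$A(T)=p\int_T^\infty\frac{u^{\beta-1}\,du}{(1+u)^{n/2}}\quad(\beta<1),\qquad A(T)=(1+T)^{-p}\quad(\beta\ge1).\tag{3.3}$$
The function $A$ is integrable at $0$. With monotone convergence, this shows that $\mathcal U$ is continuous up to $T=0$.

Define
$$G(X,T)=\mathcal U(X,T)+\gamma(X+T)-c,$$
where $c$ is chosen so that $G=0$ on $\operatorname{supp}\nu$. The Frostman conditions for $\sigma_n$ in $\mathbb R^n$ allow this choice and give $G(X,0)\ge0$. On the axis,
$$h(t):=G(0,t^2)=-\gamma f(t).\tag{3.4}$$

To check (3.4) for $\beta<1$, note that $h(t)=\gamma t^2-\int_0^{t^2}A$ and $\gamma=p\,\mathrm B(\beta+1,p)$, and apply Fubini's theorem.

For $\beta\ge1$ we have $c=\mathcal U(1,0)+\gamma$. If $|e|=1$, then $|e-Y|^2/4$ has the $\mathrm{Beta}(\frac{n-1}2,\frac{n-1}2)$ law. The duplication formula then gives $\mathcal U(1,0)=4\gamma/s$ for $s\ne0$, and $\mathcal U(1,0)=\psi(\frac n2)-\psi(n-1)$ for $s=0$. This yields (3.4).

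## 4. Proof of Theorem 1

Among probability measures on the wall, $\nu$ is the unique minimiser of $I$. Its function $\Phi$ is $G+2\gamma at$. Thus, by (2.2) and (2.3),
$$M(a)=1\iff\mu_a=\nu\iff a\ge a^*:=\sup_{x\in\mathbb R^n,\ t>0}\frac{-G(|x|^2,t^2)}{2\gamma t}.\tag{4.1}$$
By (3.4), $a_c$ is the same supremum restricted to $x=0$. We must show that $a^*=a_c$.

**Lemma 4.1.** *Let $d\ge2$ and $a\in\mathbb R$. Suppose that $G(X,T)+2\gamma a\sqrt T$ has a local minimum, relative to $[0,\infty)\times(0,\infty)$, at $(X,T)$. Then $X=0$ and $G_X(0,T)>0$.*

*Proof.* At the minimum $G_X\ge0$, with equality if $X>0$. So it suffices to exclude $G_X=0$.

If $q=1$, then (3.1) and (3.2) give
$$G_X=\int_0^\lambda\frac{w}{1+u}\,du>0.\tag{4.2}$$

Now let $q=\beta>1$. Put $b=\beta-1>0$, $N=2b+p+2$, and
$$P(u)=u(1+u)Q(u)=u^2+(1-X-T)u-T=(u-\lambda)(u+T/\lambda).$$
By (3.2),
$$G_X-G_T=\frac1{\mathrm B(p,q)}\int_\lambda^\infty P^b(1+u)^{-N}du.\tag{4.3}$$
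For $u_*>0$ consider the direction $v=(1+1/u_*,-1)$ in the $(X,T)$-plane. Then $\partial_vQ=(1-u/u_*)/(u(1+u))$, and differentiating (3.2) gives
$$\partial_v^2G=\frac b{\mathrm B(p,q)}\int_\lambda^\infty\Big(1-\frac u{u_*}\Big)^2P^{b-1}(1+u)^{-N}du.\tag{4.4}$$
The differentiation is legitimate, with no boundary term, because $b>0$ and $\lambda$ is a simple zero of $Q$.

To choose $u_*$, consider
$$\Psi(u)=\frac{NP(u)}{1+u}-bP'(u).$$
Since $P(u)/(1+u)=u-T-X+X/(1+u)$ and $P'$ is affine, $\Psi$ is convex. Also $\Psi(\lambda)=-b(\lambda+T/\lambda)<0$, and $\Psi(u)\sim(p+2)u$ at infinity. Let $u_*>\lambda$ be its zero.

By convexity, and because $u_*^2\ge4\lambda(u_*-\lambda)$, all $u\ge\lambda$ with $u\ne u_*$ satisfy
$$\frac{\Psi(u)}{u-u_*}\ge\frac{\Psi(\lambda)}{\lambda-u_*}=\frac{b(\lambda+T/\lambda)}{u_*-\lambda}\ge\frac{4bT}{u_*^2}.$$
We have $\big(P^b(1+u)^{-N}\big)'=-\Psi P^{b-1}(1+u)^{-N}$. Integrating by parts, with vanishing boundary terms,
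$$
\begin{aligned}
\int_\lambda^\infty P^b(1+u)^{-N}du&=\int_\lambda^\infty(u-u_*)\Psi\,P^{b-1}(1+u)^{-N}du\\
&\ge4bT\int_\lambda^\infty\Big(1-\frac u{u_*}\Big)^2P^{b-1}(1+u)^{-N}du.
\end{aligned}
$$
By (4.3) and (4.4), this says
$$4T\,\partial_v^2G\le G_X-G_T.\tag{4.5}$$

Suppose that $G_X=0$ at the local minimum. Then $G_T<0$ by (4.3), and stationarity in $T$ gives $\gamma aT^{-1/2}=-G_T$. The gradient of $G+2\gamma a\sqrt T$ vanishes, while (4.5) gives
$$\partial_v^2\big(G+2\gamma a\sqrt T\big)=\partial_v^2G+\frac{G_T}{2T}\le\frac{G_T}{4T}<0.$$
The direction $v$ increases $X$, so it is admissible even if $X=0$. This contradicts minimality. ∎

**The case $s<d-2$.** Here $\beta>-\frac12$. We first show that the supremum in (4.1) is positive and attained.

Let $X_0=0$ if $\beta<1$, and $X_0=1$ otherwise. Then $G(X_0,0)=0$. By (3.2), monotone convergence and (3.1),
$$\lim_{T\downarrow0}\big(-\mathcal U_T(X_0,T)\big)=\int_0^\infty\Big(\frac u{1+u}\Big)^{q-1}\frac wu\,du>\gamma.$$
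So $G(X_0,T)<0$ for small $T>0$, and $a^*>0$.

Next, $G\to+\infty$ at infinity. Moreover, by (3.3) and $\beta>-\frac12$,
$$-\frac{G(X,t^2)}t\le\frac1t\int_0^{t^2}A\longrightarrow0\qquad(t\downarrow0),$$
and this bound does not depend on $X$. Hence the supremum is attained.

Every maximiser is a minimum point of $G+2\gamma a^*t\ge0$. By Lemma 4.1 it lies on the axis, which is automatic when $d=1$. Therefore $a^*=a_c$.

It remains to study the critical points of $h(t)/t$. From $h'(t)=2t(\gamma-A(T))$ we get $h'''=-4tA'\,(3+2TA''/A')$, where $A'<0$. By (3.3),
$$3+\frac{2TA''}{A'}=\begin{cases}2\beta+1-\dfrac{nT}{1+T},&\beta<1,\\[2mm]3-\dfrac{2(p+1)T}{1+T},&\beta\ge1.\end{cases}$$
So $h''$ either increases strictly throughout, or first increases strictly and then decreases. Its limit at infinity is $2\gamma>0$. Hence there is $t_1\ge0$ with $h''<0$ on $(0,t_1)$ and $h''>0$ on $(t_1,\infty)$.

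The function $th'-h$ has derivative $th''$ and tends to $-h(0)\le0$ as $t\downarrow0$. It therefore has at most one positive zero, and any such zero exceeds $t_1$. Thus $\tau_*$ is unique and $h''(\tau_*)>0$.

For later use, put $H(x,t)=G(|x|^2,t^2)+2\gamma a_ct$. We have shown:

> **(4.6)** If $s<d-2$, then $H\ge0$ on $\{t\ge0\}$, and its only zero with $t>0$ is $z_*=(0,\tau_*)$. Its Hessian there, $\operatorname{diag}(2G_X,\dots,2G_X,h'')$, is positive definite.

**The case $s=d-2$.** This case is due to [FIT], but we need the following estimates in Section 7. Now $\beta=-\frac12$ and $p=\frac d2$. By (3.3),
$$d-tA(t^2)=pt\int_{t^2}^\infty u^{-3/2}\big(1-(1+u)^{-n/2}\big)du.$$
This is nonnegative. Integration by parts and (3.1) show that it equals $(n\gamma+o(1))t$ as $t\downarrow0$. Hence
$$h(t)+2d\,t\ge\gamma t^2,\qquad h(t)+2d\,t=(\gamma d+o(1))\,t^2\quad(t\downarrow0).\tag{4.7}$$
Together with (4.2), this gives $a^*=a_c=d/\gamma$. Theorem 1 is proved. ∎

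## 5. Proof of Theorem 2(2) and 2(3)

In this section and the next we use the original coordinates. We write $\mu=\mu_a$ and $\mu^\circ=\mu_a^\circ$, and $\Phi$ is as in (2.2). The next lemma uses the second-order minimality condition, in the spirit of [BCLR].

**Lemma 5.1.** *If $s=d-2$, then $\mu^\circ$ has a bounded density, so $U^{\mu^\circ}\in C^1(\mathbb R^d)$. If $s<d-2$, then $U^{\mu^\circ}$ has a Lipschitz gradient on $\mathbb R^d$, equal to $(\nabla g)*\mu^\circ$, and*
$$W(z):=\int\frac{d\mu(y)}{|z-y|^{s+2}}\le\frac{\gamma d}{d-2-s}\qquad\text{for }z\in\operatorname{supp}\mu^\circ.\tag{5.1}$$

*Proof.* Let $k_r(y)$ be $g(y)$ minus the mean of $g$ over $\partial B_r(y)$. Since $g$ is superharmonic, $k_r\ge0$. Take $z\in\operatorname{supp}\mu$ and $0<r<z_d-a$. By (2.2), the mean of $\Phi$ over $\partial B_r(z)$ is at least $\Phi(z)$. This means
$$2\int k_r(z-y)\,d\mu(y)\le\gamma r^2.\tag{5.2}$$

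If $s=d-2$, Newton's theorem turns the left side into $2\int_0^r\mu(B_\varrho(z))\varrho^{1-d}d\varrho$. Hence $\mu(B_{r/2}(z))\le Cr^d$, and $\mu^\circ$ has a bounded density.

If $s<d-2$, then as $r\downarrow0$,
$$2d\,r^{-2}k_r(y)\to-\Delta g(y)=(d-2-s)|y|^{-s-2},$$
with limit $+\infty$ at $y=0$. Fatou's lemma and (5.2) give (5.1) at $z$. Lower semicontinuity of $W$ extends it to all of $\operatorname{supp}\mu^\circ$.

Assume $\mu^\circ\ne0$. For arbitrary $z$, let $z'$ be a nearest point of $\operatorname{supp}\mu^\circ$. Then $|z'-y|\le2|z-y|$ for every $y$ in that support. So $\int|z-y|^{-s-2}d\mu^\circ(y)$ is bounded on $\mathbb R^d$.

The distribution $D^2g$ is a locally integrable function bounded by $C|y|^{-s-2}$. Hence $D^2U^{\mu^\circ}$ is bounded. Finally, $(\nabla g)*\mu^\circ$ is continuous, because the region $|z-y|<\delta$ contributes $O(\delta)$ uniformly in $z$. ∎

**Proof of Theorem 2(3).** Let $z\in\operatorname{supp}\mu$ with $z_d>a$. By Lemma 5.1, $\Phi$ is $C^1$ near $z$, and it has a minimum at $z$. Therefore
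$$\gamma z_d=\int\frac{z_d-y_d}{|z-y|^{s+2}}\,d\mu(y)\le(z_d-a)W(z)\le\frac{\gamma d\,(z_d-a)}{d-2-s}.$$
This rearranges to $z_d\ge\frac d{s+2}\,a$. ∎

**Proof of Theorem 2(2).** If $a\le-R_d$, then $\mu=\sigma_d$ and $M(a)=0$. Conversely, suppose that $M(a)=0$. We show that $\Phi\ge0$ on all of $\mathbb R^d$. By (2.3) this forces $\mu=\sigma_d$, and hence $a\le-R_d$.

Since $\mu=\mu^\circ$, Lemma 5.1 gives $\Phi\in C^1(\mathbb R^d)$. Points off the wall are dense in $\operatorname{supp}\mu$, so $\Phi$ and $\nabla\Phi$ vanish on $\operatorname{supp}\mu$.

*Case $d=1$.* Let $z_0=\min\operatorname{supp}\mu$ and $z<z_0$. If $s=-1$, then $\Phi''(z)=2\gamma$. If $s<-1$, then $W(z)\le W(z_0)$, and (5.1) gives $\Phi''(z)=2\gamma-2(-1-s)W(z)\ge0$. Since $\Phi(z_0)=\Phi'(z_0)=0$, we get $\Phi\ge0$ on $(-\infty,z_0]$. With (2.2), this covers $\mathbb R$.

*Case $d\ge2$.* Let $O_\theta$ be the rotation about the origin by the angle $\theta$ in a fixed coordinate plane. Let $\mu^\theta$ be the image of $\mu$ under $O_\theta$. Since $I(\mu^\theta)=I(\mu)$, identity (2.3) gives
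$$\|\mu^\theta-\mu\|^2=-\int\Phi(O_\theta z)\,d\mu(z)\le\mu\big(\{z_d<a+C|\theta|\}\big)\,\sup_{z\in\operatorname{supp}\mu}|\Phi(O_\theta z)|.$$
The inequality holds because $\Phi(O_\theta z)\ge0$ unless $O_\theta z$ leaves $\Sigma_a$.

If $s<d-2$, the two factors on the right are $o(1)$ and $O(\theta^2)$ as $\theta\to0$. If $s=d-2$, they are $O(|\theta|)$ and $o(|\theta|)$. In both cases $\|\mu^\theta-\mu\|=o(|\theta|)$. The norm is rotation invariant, so for every fixed $\theta$,
$$\|\mu^\theta-\mu\|\le j\,\|\mu^{\theta/j}-\mu\|\longrightarrow0\qquad(j\to\infty).$$
Thus $\mu$ and $\Phi$ are radial. In particular $a\le0$, so $\Sigma_a$ contains a ray from the origin. By (2.2), $\Phi\ge0$ everywhere. ∎

## 6. Proof of Theorem 2(1)

Let $d-2<s<d$. (For the boundary behaviour of Riesz equilibrium measures without an external field in this range, see Wallin [Wa].) We assume $M(a)>0$ and rescale around a typical point of the wall.

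**Step 1: a test kernel.** Let $\eta$ be the uniform probability measure on $B_\delta(e_d)$, where $\delta\le\frac12$, and put $K=g-g*\eta$. For $y_d=0$ we have
$$g(y)-g(y-e_d)=\frac12\int_0^1(|y|^2+T)^{-1-s/2}dT\ge\frac12|y-e_d|^{-s-2}.$$
For such $y$, Taylor's formula gives $|g*\eta(y)-g(y-e_d)|\le C\delta^2|y-e_d|^{-s-2}$. Fixing $\delta$ small, we obtain
$$K(y)\ge\tfrac14|y-e_d|^{-s-2}\quad(y_d=0),\qquad K(y)\ge-C(1+|y|)^{-s-1}\quad(y\in\mathbb R^d).\tag{6.1}$$
The second bound holds because $K$ is locally bounded below, and by the mean value theorem for large $|y|$.

Let $z_0\in L_a\cap\operatorname{supp}\mu$. By (2.2), $\Phi(z_0)\le\int\Phi(z_0+ry)\,d\eta(y)$. Hence, also when $s=0$,
$$\int K\Big(\frac{z-z_0}r\Big)d\mu(z)\le Cr^{s+1}\qquad(0<r<1).\tag{6.2}$$

**Step 2: choice of point and scales.** By the differentiation theorem for Radon measures, $\mu$-almost every $z_0\in L_a$ satisfies
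$$\lim_{r\to0}\frac{\mu^\circ(B_r(z_0))}{\mu(B_r(z_0))}=0,\qquad\liminf_{r\to0}\frac{\mu(B_r(z_0))}{r^{d-1}}>0.\tag{6.3}$$
The second property holds because the derivative of surface measure on $L_a$ with respect to $\mu$ is finite $\mu$-almost everywhere. Fix such a $z_0$ in the support.

Since $s>d-2$, we can choose $\kappa\in(d-1,s+1)$. Then $\Theta(r)=r^{-\kappa}\mu(B_r(z_0))$ tends to infinity as $r\to0$, and $\Theta(r)\le r^{-\kappa}$. Choose $r_j\ge1/j$ with $\Theta(r_j)\ge\frac12\sup_{r\ge1/j}\Theta(r)$. Then $\Theta(r_j)\to\infty$, and so $r_j\to0$.

Let $\rho_j$ and $\rho_j^\circ$ be the images of $\mu$ and $\mu^\circ$ under $z\mapsto(z-z_0)/r_j$, both divided by $\mu(B_{r_j}(z_0))$. Then
$$\rho_j(B_1(0))=1,\qquad\rho_j(B_\varrho(0))\le2\varrho^\kappa\quad(\varrho\ge1).$$

**Step 3: contradiction.** By (6.3), $\rho_j^\circ(B_\varrho(0))\to0$ for each $\varrho$. Since $\kappa<s+1$, dominated convergence gives
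$$\int(1+|y|)^{-s-1}d\rho_j^\circ=(s+1)\int_0^\infty\frac{\rho_j^\circ(B_\varrho(0))}{(1+\varrho)^{s+2}}\,d\varrho\longrightarrow0.$$
The measure $\rho_j-\rho_j^\circ$ lives on $\{y_d=0\}$, and its mass in $B_1(0)$ tends to $1$. So (6.1) yields $\liminf\int K\,d\rho_j>0$.

On the other hand, (6.2) gives $\int K\,d\rho_j\le Cr_j^{s+1-\kappa}/\Theta(r_j)\to0$. This is a contradiction. ∎

## 7. Proof of Theorem 3

We return to the normalisation $R=1$ and write $z=(x,t)$. Let $a=a_c-\varepsilon$, $\mu=\mu_a$ and $H=G+2\gamma a_ct$. Since $D=I(\nu)-I(\mu)$, identity (2.3) gives
$$-D=\min_{\mu'}\Big\{\|\mu'-\nu\|^2+\int(H-2\gamma\varepsilon t)\,d\mu'\Big\}.\tag{7.1}$$
The minimum is over compactly supported finite-energy probability measures on $\{t\ge0\}$, and it is attained at $\mu$. Positive constants $c,C,\Lambda$ below do not depend on $\varepsilon$.

### The case $s<d-2$

**Localisation.** Let $m=1-M(a)$. By Theorem 2(3), there is $t_0>0$ such that $\mu^\circ$ lives on $\{t\ge t_0\}$ whenever $\varepsilon<a_c/2$. On that set, (4.6) and the quadratic growth of $H$ give $H\ge c|z-z_*|^2$. After decreasing $c$, it follows that
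$$H-2\gamma\varepsilon t\ge c|z-z_*|^2-C\varepsilon\qquad(t\ge t_0).$$
On the wall $H\ge0$. Taking $\mu'=\mu$ in (7.1), we obtain
$$D+\|\mu-\nu\|^2+c\int|z-z_*|^2d\mu^\circ\le C\varepsilon m.\tag{7.2}$$
All three terms on the left are nonnegative. This proves the stated second-moment bound. By Chebyshev's inequality, there is a constant $\Lambda$ such that the ball $B=B_{\Lambda\sqrt\varepsilon}(z_*)$ has $\mu(B)\ge m/2$.

**Upper bounds.** We construct a nonnegative $\varphi\in C_c^\infty(\{t>0\})$ with $\varphi=1$ on $B$ and
$$[\varphi]^2:=\int|\hat\varphi(\xi)|^2|\xi|^{d-s}d\xi\le C\chi(\varepsilon).$$
Fix a smooth $\phi\ge0$ that equals $1$ on $B_1(0)$ and is supported in $B_2(0)$. Put $\phi_r(z)=\phi((z-z_*)/r)$, so that $[\phi_r]^2=Cr^s$.

- For $s>0$, take $\varphi=\phi_{\Lambda\sqrt\varepsilon}$.
- For $s<0$, take $\varphi=\phi_{\tau_*/4}$.
- For $s=0$, take $\varphi=J^{-1}\sum_{j=1}^J\phi_{r_j}$. Here $r_j=2^{-j-1}\tau_*$, and $J\asymp|\log\varepsilon|$ is the largest index with $r_J\ge\Lambda\sqrt\varepsilon$.

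In the last case, the functions $\alpha_j(\xi)=(r_j|\xi|)^d|\hat\phi(r_j\xi)|$ satisfy $\sum_j\alpha_j\le C$ and $\int\alpha_j|\xi|^{-d}d\xi\le C$. Hence
$$[\varphi]^2\le J^{-2}\int\Big(\sum_j\alpha_j\Big)^2|\xi|^{-d}d\xi\le C/J,$$
as required.

By (2.1), the Cauchy–Schwarz inequality and (7.2),
$$\frac m2\le\int\varphi\,d(\mu-\nu)\le C[\varphi]\,\|\mu-\nu\|\le C\sqrt{\chi\varepsilon m}.$$
Thus $m\le C\varepsilon\chi$, and (7.2) gives $D\le C\varepsilon^2\chi$.

**Lower bounds.** Let $\rho$ be the uniform probability measure on $B_{\delta\sqrt\varepsilon}(z_*)$. For a small fixed $\delta$ we have $H-2\gamma\varepsilon t\le-\gamma\tau_*\varepsilon$ on this ball. Scaling the self-energy of $\rho$ gives $\|\rho-\nu\|^2\le C/\chi$.

Taking $\mu'=(1-\theta)\nu+\theta\rho$ in (7.1) gives
$$D\ge\theta\gamma\tau_*\varepsilon-C\theta^2/\chi.$$
With $\theta$ a small multiple of $\varepsilon\chi$, we get $D\ge c\varepsilon^2\chi$. Then (7.2) gives $m\ge c\varepsilon\chi$. This proves part 1.

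### The case $s=d-2$

Put $\omega=|\mathbb S^{d-1}|$, so that $-\Delta g=\omega\delta_0$ and $\|\rho\|^2=\omega^{-1}\int|\nabla U^\rho|^2$.

We always have $\lambda\ge T$, and $\lambda\le T/(1-X)$ when $X<1$. So (4.2) gives $G_X\ge c\min(t,1)$ everywhere, and $G_X=(d+o(1))\,t$ as $(x,t)\to0$. Combining this with (4.7),
$$H\ge\gamma t^2+c|x|^2\min(t,1),\qquad H=(d+o(1))\,t\,(|x|^2+\gamma t)\quad\text{as }(x,t)\to0.\tag{7.3}$$

For $0<\theta\le1$ define
$$b=\theta\gamma d,\qquad\ell(x)=\frac{(2\gamma\varepsilon-\theta d|x|^2)_+}{2b},\qquad D_\theta=\frac{b^2}{3\omega}\int_{\mathbb R^n}\ell^3\,dx.$$
Then $\ell=O(\varepsilon)$ and $|\nabla\ell|=O(\sqrt\varepsilon)$, and $\ell$ is supported where $|x|=O(\sqrt\varepsilon)$. The quantity $D_\theta$ equals $\varepsilon^{3+n/2}$ times a constant that is continuous in $\theta$. Since $\int_{\mathbb R^n}(1-|x|^2)_+^3dx=6\pi^{n/2}/\Gamma(\frac n2+4)$ and $a_c=d/\gamma$,
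$$D_1=\frac{2\gamma^2}{d\,\omega\,\Gamma(\frac{d+7}2)}\Big(\frac{2\pi}{a_c}\Big)^{n/2}\varepsilon^{\frac{d+5}2}.$$
It remains to prove that $D\sim D_1$.

**Upper bound.** Fix $\theta<1$. By the first part of (7.3), the set $\{H<2\gamma\varepsilon t\}$ shrinks to the origin as $\varepsilon\downarrow0$. By the second part, for small $\varepsilon$ and all $t\ge0$,
$$2\gamma\varepsilon t-H\le b\,(2\ell t-t^2)_+.$$
Define a compactly supported Lipschitz function by $\varphi=0$ for $t\le0$ and
$$\varphi=\frac b2\big(\ell^2-(\ell-t)_+^2\big)\min\big\{1,(2-t/\sqrt\varepsilon)_+\big\}\qquad(t\ge0).$$
For small $\varepsilon$ we have $2\gamma\varepsilon t-H\le2\varphi$ on $\{t\ge0\}$, and
$$\frac1\omega\int|\nabla\varphi|^2=D_\theta+O(\varepsilon^{3+d/2}).$$
The main term comes from $\partial_t\varphi=b(\ell-t)$ on $\{0<t<\ell\}$. All other contributions to the gradient are $O(\varepsilon^{3/2})$ on a set of volume $O(\varepsilon^{d/2})$.

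Since $\varphi$ vanishes on the wall, (7.1) gives
$$D\le2\int\varphi\,d(\mu-\nu)-\|\mu-\nu\|^2\le\frac1\omega\int|\nabla\varphi|^2.$$
Letting $\varepsilon\downarrow0$ and then $\theta\uparrow1$, we obtain $\limsup D/D_1\le1$.

**Lower bound.** Take $\theta=1$. Let $\rho$ have density $b/\omega$ on $\{0<t<\ell(x)\}$, and let $\bar\rho$ be its projection onto the wall. The density of $\bar\rho$ is $O(\varepsilon)$, while that of $\sigma_n$ is bounded below near $0$. So $\mu'=\nu+\rho-\bar\rho$ is a probability measure for small $\varepsilon$.

We have $\rho-\bar\rho=\operatorname{div}F$ with $F=-\frac b\omega(\ell-t)\mathbf 1_{\{0<t<\ell\}}e_d$. By Plancherel's theorem,
$$\|\rho-\bar\rho\|^2\le\omega\int|F|^2=D_1.$$
Finally, $H$ vanishes on $\operatorname{supp}\nu$, so (7.3) gives
$$\int(H-2\gamma\varepsilon t)\,d\mu'=\frac{b^2}\omega\int_{\mathbb R^n}\int_0^{\ell}(t^2-2\ell t)\,dt\,dx+o(D_1)=-2D_1+o(D_1).$$
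By (7.1), $D\ge D_1-o(D_1)$. This completes the proof of Theorem 3. ∎
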